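\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ctr}{\mathbin{\lrcorner}}

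\title{On the K-stability of hypersurfaces in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Fano hypersurface of degree at least three in a Lagrangian Grassmannian is K-stable, and hence carries a K\"ahler--Einstein metric. We prove the same for the spinor varieties $\OG(k,2k)$ with $k\geq 19$ and the Grassmannians $\Gr(k,2k)$ with $k\geq 15$, and for all other Grassmannians and spinor varieties above an explicit degree. No generality assumption is made on the hypersurface. The proof extends a destabilising valuation from the hypersurface to the ambient space. A Wronskian then bounds the extension in terms of a weight polytope.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns K\"ahler--Einstein metrics on hypersurfaces in homogeneous spaces. Our tools are the valuative criterion for K-stability and the weight polytopes of geometric invariant theory. All varieties are defined over $\CC$.

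Let $M$ be a rational homogeneous space whose Picard group is generated by an ample class $H$, and write $-K_M=\iota H$. A smooth hypersurface $X\in|dH|$ is Fano when its index $r=\iota-d$ is positive. If $X$ is K-stable, then it has a K\"ahler--Einstein metric \cite{CDS,Tian}. The problem is to find the degrees for which \emph{every} smooth $X$ is K-stable.

For $M=\mathbb P^{n+1}$ the expected answer is $d\geq 3$ \cite[Problem 6]{XZ}. This was proved in index one by Fujita \cite{Fuj1}, and in index two or dimension $n\geq r^3$ by Abban and Zhuang \cite{AZ1,AZ2}. Liu and Xu \cite{LiuXu} treat quartics and the range $n\leq 2d$, and survey the proofs for cubics. General complete intersections are treated in \cite{CDD}.

Less is known for other ambient spaces. The case of quadric sections of $\Gr(2,5)$ is already part of \cite[Problem 11]{XZ}. The covering methods of \cite{AGP,Dervan} need hypersurfaces with symmetries. We know of no published result that covers all smooth hypersurfaces of a fixed degree in Grassmannians of unbounded rank.

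We consider the Grassmannians $\Gr(p,p+q)$, the Lagrangian Grassmannians $\LG(k,2k)$ and the spinor varieties $\OG(k,2k)$. Their indices are $p+q$, $k+1$ and $2k-2$.

\begin{theorem*}[Theorem \ref{main}]
A smooth Fano hypersurface $X\subset M$ of degree $d$ is K-stable in each of the following cases.
\begin{enumerate}
\item $M=\LG(k,2k)$ and $d\geq 3$.
\item $M=\OG(k,2k)$, and either $d\geq 10$, or $d\geq 3$ and $k\geq 19$.
\item $M=\Gr(p,p+q)$ with $2\leq p\leq q$, and either $d\geq \frac{3(p+q)}{p+3}$, or $p\geq 6$ and $d\geq\frac{p+q}{p-5}$.
\end{enumerate}
\end{theorem*}

Thus the analogue of the hypersurface conjecture holds in every Lagrangian Grassmannian. In the series $\OG(k,2k)$ and $\Gr(k,2k)$ it holds apart from finitely many pairs $(k,d)$, which we leave undecided. We also do not decide degrees $1$ and $2$, or the degrees below the bounds in (3).

The first step of the proof moves the problem from $X$ to $M$. A divisorial valuation $v$ on $X$ has an extension $w_\mu$ to $M$ which gives the equation of $X$ the value $\mu$. For large $\mu$ the expected vanishing orders $S_X(v)$ and $S_M(w_\mu)$ determine one another. We use the smoothness of $X$ to show how small $\mu$ can be taken. Below, $N=\dim M$, $A$ is the log discrepancy of $v$, and $a\leq A$ is its largest elementary divisor (Definition \ref{eldiv}).

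\begin{theorem*}[Theorem \ref{lift}]
Suppose that the graded ring of $v$ is finitely generated and normal. If $\mu=A\max(1,d/r)$, or if $r\geq 2d$ and $\mu=a+2dA/r$, then
\[(N+1)\,S_M(w_\mu)=N\,S_X(v)+\mu/d.\]
\end{theorem*}

The K-semistability of $M$ gives $S_M(w_\mu)\leq (A+\mu)/\iota$, which is too weak in low degree. The second step shows that $\mu$ enters with coefficient $1/(N+1)$ rather than $1/\iota$. This is a large gain when $N$ is of the order of $\iota^2$. The constant $\theta$ below is slightly larger than $N/\iota$ and is listed in Section \ref{sec4}.

\begin{theorem*}[Theorem \ref{discount}]
If $w$ is a divisorial valuation on $M$ with elementary divisors $a_1\geq\dots\geq a_N$, then $(N+1)S_M(w)\leq a_1+\theta(a_2+\dots+a_N)$.
\end{theorem*}

Several ingredients are classical. Our norm on tensors is the K\"ahler seminorm studied by Temkin \cite{Temkin}. Bounding vanishing orders by a generalised Wronskian is a device from Diophantine approximation \cite{Roth}. We find points of weight polytopes with the moment map, following Kempf and Ness \cite{KN}, and with Okounkov bodies \cite{LM}. Comparing $S$-invariants along a divisor is also the basis of the adjunction method of \cite{AZ1}. There information passes from the divisor to the ambient space, whereas here it passes the other way.

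\section{Valuations and K-stability}

We begin with the form of the valuative criterion that we need, and then attach some linear algebra to a valuation. A \emph{divisorial valuation} is a positive rational multiple of $\ord_F$, for a prime divisor $F$ on a smooth birational model. Its log discrepancy is denoted by $A(\cdot)$.

\subsection{The valuative criterion}
Let $X$ be a Fano manifold with $-K_X\sim rH$ and $H$ very ample. Put $R_X=\bigoplus_m H^0(X,mH)$. A divisorial valuation $v$ is evaluated on sections by trivialising $H$ at its centre. This filters $R_X$, and the associated graded ring $\gr_vR_X$ is a domain. Choose a basis $(g_j)$ of $(R_X)_m$ adapted to the filtration and set, as in \cite{BJ},
\[S_X(v)=\lim_{m\to\infty}\frac{\sum_j v(g_j)}{m\dim (R_X)_m}.\]

\begin{theorem}\label{crit}\cite{LX,Fuj2}
If $X$ is not K-stable, then there is a divisorial valuation $v$ such that $A(v)\leq rS_X(v)$ and $\gr_vR_X$ is finitely generated and normal.
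\end{theorem}

\begin{proof}
By \cite{LX} there is a non-trivial special test configuration $\cX$ whose Futaki invariant is at most zero. Its central fibre $X_0$ induces a divisorial valuation $v$ on $X$. By \cite{Fuj2} the Futaki invariant is a positive multiple of $A(v)-rS_X(v)$.

Take a member of $|H|$ not containing the centre of $v$, and let $\mathcal H\subset\cX$ be the closure of its product with $\GG_m$. Then $\bigoplus_m H^0(\cX,m\mathcal H)$ is the extended Rees algebra of $v$. Since $r\mathcal H\sim -K_{\cX}$, the divisor $\mathcal H$ is $\mathbb Q$-Cartier and ample. The sheaves $\cO(m\mathcal H)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}, so they restrict to the reflexive sheaves $\cO(mH_0)$, where $H_0=\mathcal H|_{X_0}$. These have no higher cohomology for $m\geq 0$, by Kawamata--Viehweg vanishing. Hence $\gr_vR_X=\bigoplus_m H^0(X_0,mH_0)$, which is finitely generated and normal.
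\end{proof}

\subsection{Elementary divisors}
Let $w$ be a divisorial valuation with a centre on a smooth variety $M$ of dimension $N$. Suppose it is given by a divisor $F$ on a model $M'$, and let $\cO_w$ be its valuation ring. Let $\Lambda_w$ be the stalk of $T_{M'}(-\log F)$ at the generic point of $F$.

For a rational tensor $\tau$, define $w(\tau)$ to be the least value of its coefficients in a basis of $\Lambda_w$. For a vector field $\xi$ and a function $g$ we then have
\[w(\xi g)\geq w(\xi)+w(g),\qquad w(dg)\geq w(g).\]
If $g_1,\dots,g_N$ have algebraically independent initial forms, then the forms $d\log g_i$ are a basis of the dual of $\Lambda_w$.

\begin{defn}\label{eldiv}
The \emph{elementary divisors} $a_1\geq\dots\geq a_N\geq 0$ of $w$ are the values under $w$ of the diagonal entries in the Smith normal form of the inclusion $\Lambda_w\subset T_M\otimes\cO_w$.
\end{defn}

So $T_M\otimes\cO_w$ has a basis $\xi_1,\dots,\xi_N$ with $w(\xi_i)=-a_i$. A bivector field that is regular at the centre has value at least $-a_1-a_2$. Taking determinants gives $\sum a_i=A(w)$, and this is also the value of a local generator of $K_M$.

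\section{Extending valuations from a hypersurface}

In this section $M$ is a Fano manifold of dimension $N\geq 3$, with $-K_M\sim\iota H$ and $H$ very ample. We fix a smooth hypersurface $X=\{f=0\}\in|dH|$ with $r=\iota-d>0$. Kodaira vanishing gives $R_X=R_M/(f)$.

Let $C_X\subset C_M=\spec R_M$ be the affine cones. Away from the vertex, $C_M$ has a nowhere vanishing top form $\omega$ of degree $\iota$. \emph{Since $X$ is smooth, $df$ has no zero there.} We extend valuations to the cones by taking the minimum over homogeneous components. This adds one elementary divisor, equal to zero.

\subsection{The valuations $w_\mu$}
Let $v$ be a divisorial valuation on $X$. Write $A$ for its log discrepancy and $a$ for its largest elementary divisor, so that $0<a\leq A$. Choose $x\in(R_M)_1$ not vanishing on the centre of $v$.

The open set $\{x\neq0\}\subset C_M$ is affine, so it carries a vector field $\xi$ of degree $-d$ with $\xi f=1$. The Taylor expansion
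\[g\longmapsto\sum_{j\geq0}g_jf^j,\qquad g_j=\tfrac1{j!}(\xi^jg)|_{C_X},\]
identifies the $f$-adic completion of $R_M[x^{-1}]$ with $R_X[x^{-1}][[f]]$. Note that $v(g_j)\geq 0$. For rational $\mu>0$ define
\[w_\mu(g)=\min_j\,\big(v(g_j)+j\mu\big).\]
The graded ring of $R_M[x^{-1}]$ for this valuation is $(\gr_vR_X[x^{-1}])[y]$, where $y$ is the initial form of $f$. The field $\xi$ lowers values by at most $\mu$ and induces $\partial/\partial y$.

\begin{lemma}\label{ext}
The valuation $w_\mu$ is divisorial. Its elementary divisors on $M$ are those of $v$ together with $\mu$. If $\mu\geq a$, and $\zeta$ is a vector field on $C_M$ which is regular at the centre and satisfies $\zeta f=0$, then $w_\mu(\zeta)\geq-a$.
\end{lemma}

\begin{proof}
Choose $h_1,\dots,h_N\in R_X[x^{-1}]$ with algebraically independent initial forms. Choose also $z_1,\dots,z_N$ in this ring forming \'etale coordinates on $C_X$ at the centre. Lift them to functions on $\{x\neq0\}$ whose Taylor expansions are constant modulo a high power of $f$.

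The initial forms of $h_1,\dots,h_N,f$ are algebraically independent, and the value group is cyclic. Hence $w_\mu$ is divisorial. Consider the matrix expressing $(d\log h_i,\,d\log f)$ in terms of $(dz_i,\,df)$. Up to terms of arbitrarily large value it is block diagonal, with blocks the corresponding matrix for $v$ and $1/f$. This gives the elementary divisors.

Finally, $\zeta$ is the contraction of $\xi\wedge\zeta$ with $df$. So $w_\mu(\zeta)\geq\mu-(\mu+a)$.
\end{proof}

\subsection{Lifting sections}
The next theorem is the only place where we use the smoothness of $X$.

\begin{theorem}\label{lift}
Suppose that $\gr_vR_X$ is finitely generated and normal. Assume one of the following.
\begin{itemize}
\item[(a)] $\mu_0=A\max(1,d/r)$.
\item[(b)] $M$ is homogeneous, $r\geq 2d$ and $\mu_0=a+2dA/r$.
\end{itemize}
Then $(N+1)\,S_M(w_{\mu_0})=N\,S_X(v)+\mu_0/d$.
\end{theorem}

\begin{proof}
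\emph{Step 1: the critical value.} Fix bihomogeneous generators $\bar g^1,\dots,\bar g^s$ of $\gr_vR_X$. A \emph{lift} of $\bar g^i$ is a homogeneous $g\in R_M$ such that $g_0=g|_{C_X}$ has initial form $\bar g^i$. For a lift, put
\[\tau(g)=\max\Big(\mu_0,\ \sup_{j\geq1}\frac{v(g_0)-v(g_j)}{j}\Big).\]
Then $w_\mu(g)=v(g_0)$ for all $\mu\geq\tau(g)$. The values $v(g_j)$ are non-negative and lie in a cyclic group, so $\tau$ takes finitely many values, all rational. Choose lifts $g^i$ for which $\mu=\max_i\tau(g^i)$ is minimal. Put $w=w_\mu$ and $B=\gr_wR_M$.

Setting $y=0$ defines a homomorphism $B\to\gr_vR_X$, which is surjective by the choice of $\mu$. As $y$ is a non-zero-divisor, counting dimensions in each degree shows that $B/yB=\gr_vR_X$. Hence $B$ is finitely generated and normal. Moreover, as a bigraded vector space,
\[B_m\cong\bigoplus_{j\geq 0} y^j(\gr_vR_X)_{m-jd}.\]
Since $\dim(R_X)_m$ grows like $m^{N-1}$, the mean of $(m-jd)/m$ over this sum tends to $N/(N+1)$. Therefore $(N+1)S_M(w)=NS_X(v)+\mu/d$. It remains to show that $\mu=\mu_0$.

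Suppose that $\mu>\mu_0$. We shall prove that $\partial_y=\partial/\partial y$ preserves $B$. Then for every $P\in B$, the constant term $P|_{y=0}=\sum_j(-y)^j\partial_y^jP/j!$ lies in $B$. So each $\bar g^i$ has a lift $g$ whose initial form for $w$ does not involve $y$. Such a lift has $\tau(g)<\mu$, contrary to minimality.

\emph{Step 2: reduction to a local statement.} After rescaling $v$, we may assume that $v$ takes integer values and that $\mu/d$ and $A/r$ are integers. Let $\cZ$ be the spectrum of the extended Rees algebra
\[\bigoplus_{j\in\mathbb Z}\{g\in R_M: w(g)\geq j\}\,t^{-j}.\]
It maps to $C_M\times\mathbb A^1$, isomorphically over $t\neq0$. Its fibre over $t=0$ is $Z=\spec B$, and $y=f/t^\mu$ is a regular function on $\cZ$. The valuation $\ord_Z$ extends $w$, on functions and on tensors. Put $\Omega=\omega\wedge d\log t$. By Lemma \ref{ext}, $\ord_Z\Omega=A+\mu$.

Since $Z$ is normal, it suffices to show that $\partial_y$ is regular at the generic point of each prime divisor $D\subset Z$. This is clear unless $x$ vanishes on $D$. In that case $y$ does not vanish on $D$, because $\{y=0\}\subset Z$ is integral and $x$ is non-zero on it.

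Choose a smooth affine neighbourhood $\cV\subset\cZ$ of the generic point of $D$, on which $Z$ is smooth and $y$ is a unit. We shrink $\cV$ when necessary. The form $t^{-A-\mu}\Omega$ generates $K_\cV+Z$. It is enough to find a vector field $\Xi$ such that
\begin{equation}\label{goal}
\Xi\text{ is regular on }\cV\setminus Z\qquad\text{and}\qquad\ord_Z(\Xi-\xi)>-\mu .
\end{equation}
Indeed, $t^\mu\Xi$ is then regular on $\cV$, is tangent to $Z$, and restricts to $\partial_y$.

Let $\widetilde M\to C_M$ be the total space of $\cO(-H)$, with zero section $M_0$. Take a projective birational morphism $\rho:\cW\to\cV$ such that $\cW$ is smooth and maps to $\widetilde M$. We can arrange that $\rho$ is an isomorphism outside $Z$ and that $G=\rho^{-1}(Z)_{\rm red}$ has simple normal crossings. Let $F$ be the pull-back of $M_0$ to $\cW$. It is supported on $G$.

Consider two general members of a base point free system on $M$. Their common zero locus in $\cW$ has codimension two and has no component inside $G$, so its image in $\cV$ does not contain $D$. After shrinking $\cV$, we may therefore assume that they have no common zero on $\cW$.

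\emph{Step 3: case (a).} Take general $x_1,x_2\in(R_M)_1$. By the last observation, the preimages $\cW_i$ of the sets $\{x_i\neq0\}\subset M$ cover $\cW$. Both contain the generic point of $Z$. On $\{x_i\neq0\}\subset C_M$ choose a vector field $\xi_i$ of degree $-d$ with $\xi_if=1$. Put $\gamma=\xi_1\ctr(\xi_2\ctr\omega)$. Then
\[df\wedge\gamma=(\xi_2-\xi_1)\ctr\omega .\]

The form $x_1^{d-r}\gamma$ has degree zero, so it has logarithmic poles along $M_0$. Its pull-back to $\cW_1\cap\cW_2$ therefore has logarithmic poles along $G$. The function $t^{\mu/d}/x_1$ is regular on $\cW_1$, since its $d$-th power is $f/(yx_1^d)$. Hence $t^e\gamma$ is a logarithmic form on $\cW_1\cap\cW_2$, where
\[e=\max\big(0,\ \mu(d-r)/d\big).\]

The higher direct images of $\Omega^j_\cW(\log G)$ under $\rho$ vanish for every $j$, because $(\cV,Z)$ is log smooth; see \cite{EV} or \cite[Theorem 31.1]{MP}. As $\cV$ is affine, $H^1(\cW,\Omega^j_\cW(\log G))=0$. So we can write
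\[t^e\gamma\wedge d\log t=\sigma_1-\sigma_2\]
with $\sigma_i$ a logarithmic form on $\cW_i$. Define vector fields $\eta_i$ by $\eta_i\ctr\Omega=t^{-e}\,df\wedge\sigma_i$. They are regular on $\cW_i\setminus G$ and satisfy $\eta_1-\eta_2=\xi_2-\xi_1$. Thus $\Xi=\xi_1+\eta_1=\xi_2+\eta_2$ is regular on $\cV\setminus Z$.

Now $\ord_Z\eta_1\geq\mu-e-(A+\mu)=-A-e$. This exceeds $-\mu$ precisely because $\mu>\mu_0$. Also $\ord_Z(\xi_1-\xi)\geq-a>-\mu$ by Lemma \ref{ext}. This proves \eqref{goal}.

\emph{Step 4: case (b).} Since $M$ is homogeneous, the vector fields of degree zero on $C_M$ span the tangent space at every point except the vertex. Applying them to $f$ gives a base point free subsystem of $|dH|$. Take two general such fields $\zeta_1,\zeta_2$, and let $\mathfrak a\subset\cO_\cV$ be generated by $\zeta_1f$ and $\zeta_2f$. By Step 2 we have $\mathfrak a\cO_\cW=\cO_\cW(-dF)$. Skoda's theorem for an ideal with two generators \cite[\S9.6]{Laz} gives
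\begin{equation}\label{skoda}
\rho_*\cO_\cW(K_{\cW/\cV}-2dF)=\mathcal J(\mathfrak a^2)\subset\mathfrak a .
\end{equation}

Let $E$ be a component of $G$, and let $\sigma\geq0$ be its log discrepancy with respect to $(\cV,Z)$. Its coefficient in $K_{\cW/\cV}$ is $\sigma+\ord_E t-1\geq\sigma$. Choose $x'\in(R_M)_1$ not vanishing on the image of $E$ in $M$.

The relevant open subset of $\widetilde M\times\mathbb A^1$ is the one lying over $\{x'\neq0\}$. There the form $\Omega/(fx'^r)$ has logarithmic poles along the union of $M_0$, the preimage of $X$, and $\{t=0\}$. This union has simple normal crossings, so the pull-back of the form has at most a simple pole along $E$. But the form equals $t^A/(yx'^r)$ times a generator of $K_\cV+Z$. Hence
\[r\ord_EF\leq\sigma+A\ord_Et .\]
Put $e=2dA/r$. Multiplying by $2d/r\leq1$ gives $2d\ord_EF\leq\sigma+e\ord_Et$. By \eqref{skoda} we can write $t^e=h_1\zeta_1f+h_2\zeta_2f$ with $h_i$ regular on $\cV$.

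The field $\Xi=t^{-e}(h_1\zeta_1+h_2\zeta_2)$ is regular on $\cV\setminus Z$, and
\[\Xi-\xi=t^{-e}\sum_i h_i\big(\zeta_i-(\zeta_if)\,\xi\big).\]
Each field in brackets annihilates $f$. Lemma \ref{ext} gives $\ord_Z(\Xi-\xi)\geq-e-a=-\mu_0>-\mu$, which is \eqref{goal}.
\end{proof}

\begin{ex}
Let $X\subset\mathbb P^2$ be a conic and let $v$ be the order of vanishing at a point. The tangent line has value $2$ on $X$, and it keeps this value under $w_\mu$ exactly when $\mu\geq2$. Here $A\max(1,d/r)=2$. This is the simplest picture of the obstruction that the proof controls.
\end{ex}

\section{Weight polytopes and Wronskians}\label{sec4}

We now estimate $S_M$ for the three families of ambient spaces. We first reduce to monomial valuations, and then exhibit suitable points of a weight polytope.

The big cell $\fn=\{x_0\neq0\}\subset M$ is the space of $p\times q$ matrices, of symmetric $k\times k$ matrices, or of skew $k\times k$ matrices. Its coordinates $u_{ij}$ are indexed by a set $\Phi$, which we order componentwise. We assume $2\leq p\leq q$, and $k\geq3$ for $\LG$, and $k\geq5$ for $\OG$. The table fixes the constants $\theta,\ell,\kappa$.
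\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
M&\Phi&N&\iota&\theta&\ell&\kappa\\ \hline
\Gr(p,p+q)&i\leq p,\ j\leq q&pq&p+q&q(p+1)/(p+q)&p-1&3\\
\LG(k,2k)&i\leq j\leq k&k(k+1)/2&k+1&(k+2)/2&k-1&2\\
\OG(k,2k)&i<j\leq k&k(k-1)/2&2k-2&(k+1)/4&k-2&1
\end{array}
\]

Put $V_m=x_0^{-m}(R_M)_m\subset\CC[\fn]$. The space $V_1$ is spanned by $1$ and the minors, or by $1$ and the Pfaffians in the skew case. Each $V_m$ is stable under translations and under the Levi group $L=\GL_p\times\GL_q$ or $L=\GL_k$. In particular it is spanned by homogeneous polynomials.

\subsection{Reduction to monomial valuations}

\begin{defn}
Given linear coordinates on $\fn$, a \emph{base} of a finite-dimensional space $V$ of polynomials is a set $\cU$ of exponents such that taking the coefficients indexed by $\cU$ maps $V$ isomorphically onto $\CC^\cU$. Using the coordinates $u_{ij}$, let $P_m\subset\mathbb R^\Phi$ be the convex hull of the vectors
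\[\frac{N+1}{m\dim V_m}\sum_{\beta\in\cU}\beta,\qquad\cU\text{ a base of }V_m.\]
A vector $c$ is \emph{admissible} if it is a limit of points of $P_m$, along some sequence $m\to\infty$.
\end{defn}

Up to scale, $P_m$ is the weight polytope of the line $\bigwedge^{\rm top}V_m$ for the diagonal torus of $\GL(\fn)$. Suppose a monomial valuation gives the coordinates the values $a_i$. Then the sum of its values on an adapted basis of $V_m$ equals $\min_\cU\sum_{\beta\in\cU}a\cdot\beta$.

\begin{prop}\label{wronsk}
Let $w$ be a divisorial valuation on $M$ with elementary divisors $a_1\geq\dots\geq a_N$. There is an enumeration $\alpha_1,\dots,\alpha_N$ of $\Phi$, refining its partial order, such that every admissible $c$ satisfies
\[(N+1)\,S_M(w)\leq\sum_i a_i\,c_{\alpha_i}.\]
\end{prop}

\begin{proof}
After applying an automorphism, the centre of $w$ meets $\fn$. Choose a basis $\xi_i$ of $\cO_w\otimes\fn$ with $w(\xi_i)=-a_i$. Let $\mathbb F$ be an algebraic closure of the residue field of $w$. Let $y_i$ be the coordinates on $\fn_{\mathbb F}$ dual to the reductions of the $\xi_i$, and let $\cU$ be a base of $V_m\otimes\mathbb F$ in these coordinates.

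Let $I$ be the annihilator of $V_m$ in the ring $\CC[\partial]$ of operators with constant coefficients. It is a homogeneous ideal. By translation invariance, evaluation at any point identifies $\CC[\partial]/I$ with $V_m^*$. So for bases $(D_i)$ of $\CC[\partial]/I$ and $(g_j)$ of $V_m$, the polynomial $\det(D_ig_j)$ has no zero and is a non-zero constant.

Let $\xi^\beta$ be the composite operator $\xi_1^{\beta_1}\circ\dots\circ\xi_N^{\beta_N}$. Let $s^\beta\in\cO_w\otimes\CC[\partial]$ be its part of top order. By Nakayama's lemma, the $s^\beta$ with $\beta\in\cU$ form a homogeneous basis of $\cO_w\otimes\CC[\partial]/I$. Hence $\det(s^\beta g_j)$ is a unit of $\cO_w$.

The operator $\xi^\beta-s^\beta$ has order less than $|\beta|$. Modulo $I$, it is thus a $\CC(M)$-linear combination of the $s^{\beta'}$ with $\beta'\in\cU$ and $|\beta'|<|\beta|$. Therefore $\det(\xi^\beta g_j)=\det(s^\beta g_j)$. Since $w(\xi^\beta g_j)\geq w(g_j)-a\cdot\beta$, we obtain
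\begin{equation}\label{wr}
\sum_j w(g_j)\leq\sum_{\beta\in\cU}a\cdot\beta .
\end{equation}

The monomial valuation with values $a_i$ on the $y_i$ depends only on the flag $\mathcal F=(\langle y_1,\dots,y_i\rangle)_i$. Let $e_m(\mathcal F)$ be the sum of its values on an adapted basis of $V_m\otimes\mathbb F$. By \eqref{wr}, $\sum_j w(g_j)\leq e_m(\mathcal F)$.

The function $e_m$ on the flag variety is $L$-invariant. It is upper semicontinuous, being a sum of dimensions of intersections of $V_m\otimes\mathbb F$ with varying subspaces. By Borel's fixed point theorem, the closure of $L\cdot\mathcal F$ contains a flag $\mathcal F_0$ fixed by a triangular Borel subgroup. Then $e_m(\mathcal F)\leq e_m(\mathcal F_0)$ for every $m$.

The $u_{ij}$ have distinct weights for the diagonal torus of $L$. So, for the appropriate choice of Borel subgroup, $\mathcal F_0$ is the coordinate flag of an enumeration refining the order of $\Phi$. Finally $e_m(\mathcal F_0)$ is a minimum over bases in the coordinates $u_{ij}$. Taking $(g_j)$ adapted to $w$ and letting $m\to\infty$ proves the claim.
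\end{proof}

\subsection{Admissible vectors}
We write $c_{ji}=c_{ij}$ in the symmetric and skew cases. For Grassmannians we put $\theta_0=p(q+1)/(p+q)$, so that $1\leq\theta_0\leq\theta$.

\begin{lemma}\label{sums}
An admissible vector has all entries at least $1$. It satisfies
\begin{align*}
\Gr:&\quad \textstyle\sum_i c_{ij}=\ell\theta+1,\qquad \sum_j c_{ij}=(q-1)\theta_0+1;\\
\LG:&\quad \textstyle 2c_{ii}+\sum_{j\neq i}c_{ij}=\ell\theta+2;\\
\OG:&\quad \textstyle\sum_{j\neq i}c_{ij}=\ell\theta+1.
\end{align*}
\end{lemma}

\begin{proof}
Since $u_\alpha^jV_{m-j}\subset V_m$, every base satisfies $\sum_{\beta\in\cU}\beta_\alpha\geq\sum_{j\geq1}\dim V_{m-j}$. The right side is asymptotic to $m\dim V_m/(N+1)$. This gives the first claim.

The semisimple group acting on $M$ acts trivially on $\bigwedge^{\rm top}(R_M)_m$. So for the diagonal torus of $L$, the mean weight of $V_m$ is $m$ times the weight of $x_0^{-1}$. As $-K_M=\iota H$, the weight of $x_0^{-\iota}$ is the sum of the weights of the $u_\alpha$. Every base has the same total weight as $V_m$. Hence $c$ has the same total weight as the constant vector with entries $(N+1)/\iota$. Written out, these are the stated equations.
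\end{proof}

Let $\alpha_1$ be the least element of $\Phi$, and let $\alpha_2$ be an element covering it. Thus $(\alpha_1,\alpha_2)$ is $(11,12)$ or $(11,21)$ for $\Gr$, it is $(11,12)$ for $\LG$, and it is $(12,13)$ for $\OG$. Put $\alpha_3=22$ for $\LG$ and $\alpha_3=23$ for $\OG$.

Order the coordinates so that they begin with these, and let $Y_j\subset M$ be the closure of the locus where the first $j$ of them vanish. The lexicographically least exponents of the elements of $V_m$ form a base. After division by $m$, these bases equidistribute in the Okounkov body $\Delta$ of $H$ for the flag $(Y_j)$; see \cite{LM,BJ}. Let $\bar c$ be $N+1$ times the barycentre of $\Delta$.

\begin{lemma}\label{okounkov}
We have $\bar c_{\alpha_1}=1$. If $\theta\geq5$, then $\bar c_{\alpha_2}\leq\kappa$, and for $\LG$ and $\OG$ also $\bar c_{\alpha_3}\leq4$.
\end{lemma}

\begin{proof}
Let $\Delta_j\subset\mathbb R^{N-j}$ be the Okounkov body of $H|_{Y_j}$. It has volume $\deg Y_j/(N-j)!$ by \cite{LM}. Since $H$ is ample, $\{0\}\times\Delta_j\subset\Delta_{j-1}$. Put $h_j=\deg Y_{j-1}/\deg Y_j$. A pyramid over $\Delta_j$ of height $h_j$ has the same volume as $\Delta_{j-1}$. We draw two conclusions.

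(i) The first coordinate of the barycentre of $\Delta_{j-1}$ is at most $h_j/(N-j+2)$. Indeed, let $\psi(s)$ be the fraction of $\Delta_{j-1}$ on which this coordinate is at least $s$. By the Brunn--Minkowski inequality, $\psi^{1/(N-j+1)}$ is concave on its support. Its initial slope is at most $-1/h_j$. So $\psi(s)\leq(1-s/h_j)_+^{N-j+1}$, and we integrate.

(ii) Suppose that $(h,0,\dots,0)\in\Delta_{j-1}$ with $h\geq h_j$. Then $h=h_j$, and $\Delta_{j-1}$ is the pyramid with this apex. In that case $N-j+2$ times its barycentre has first coordinate $h_j$, followed by $N-j+1$ times the barycentre of $\Delta_j$.

We have $h_1\leq1$, because $H$ generates the Picard group. Applying (ii) to the section $u_{\alpha_1}$ gives $h_1=1$ and $\bar c_{\alpha_1}=1$.

The class of a subvariety of $M$ is a non-negative integral combination of Schubert classes. Their degrees follow from Chevalley's formula and the hook formulas for ordinary and shifted tableaux \cite{Mac,Pra}. As fractions of $\deg M$, the degrees we need are
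\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&\text{codimension }2&\text{codimension }3\\ \hline
\Gr&\frac{(p-1)(q+1)}{2(N-1)},\ \frac{(p+1)(q-1)}{2(N-1)}&\\
\LG&\frac12&\frac{N-3}{6(N-2)},\ \frac{N}{6(N-2)}\\
\OG&1&\frac{2(N-3)}{3(N-2)},\ \frac{N}{3(N-2)}
\end{array}
\]
Assume $\theta\geq5$, which forces $p\geq5$ for $\Gr$. The table gives $h_2\leq\kappa$, so $\bar c_{\alpha_2}\leq\kappa$ by (i).

For $\LG$, the section $u_{12}^2-u_{11}u_{22}$ restricts to $u_{12}^2$ on $Y_1$. For $\OG$ we use the section $u_{13}$. In both cases $(\kappa,0,\dots,0)\in\Delta_1$, so (ii) applies and $h_2=\kappa$. The table now gives $h_3\leq4$, and (i) gives $\bar c_{\alpha_3}\leq4$.
\end{proof}

Next we even out the remaining entries. Let $J=\{\alpha_1\}$, or let $J$ consist of all of the two or three indices just chosen. Partition the row indices and the column indices by making each one that occurs in $J$ a singleton, and putting all the others in one part. In the symmetric and skew cases, rows and columns share one partition.

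This cuts $\Phi$ into \emph{blocks}. The coordinates in a block span an irreducible representation of the block diagonal subgroup $L_J\subset L$. Each element of $J$ is a block on its own.

\begin{lemma}\label{moment}
There is an admissible vector which agrees with $\bar c$ on $J$ and is constant on each block.
\end{lemma}

\begin{proof}
Grade $\CC[\fn]$ by the exponents of the $u_\alpha$ with $\alpha\in J$, ordered lexicographically. Let $V'_m$ be the span of the lowest terms of elements of $V_m$. It is stable under $L_J$. Every base of $V'_m$ is a base of $V_m$. For $\alpha\in J$, the sum $\sum_{\beta\in\cU}\beta_\alpha$ is the same for all these bases, and it agrees with the sum for the lexicographic base.

Give $\fn^*$ a Hermitian metric invariant under the unitary subgroup of $L$. The coordinates are orthogonal for it. Let $z$ be a unit vector spanning $\bigwedge^{\rm top}V'_m$, and consider the linear form $T\mapsto\langle Tz,z\rangle$ on $\mathfrak{gl}(\fn^*)$.

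Its values on the diagonal matrix units form a convex combination of the vectors $\sum_{\beta\in\cU}\beta$, where $\cU$ runs over the bases of $V'_m$. The form is invariant under the unitary subgroup of $L_J$. By Schur's lemma, its restriction to the endomorphisms of each block is a multiple of the trace. We obtain a point of $P_m$ which is constant on blocks. These points are bounded by the weight equations of Lemma \ref{sums}, and we take a convergent subsequence.
\end{proof}

\begin{theorem}\label{discount}
Let $w$ be a divisorial valuation on $M$ with elementary divisors $a_1\geq\dots\geq a_N$, and put $A'=a_2+\dots+a_N$. Then
\begin{equation}\label{one}
(N+1)\,S_M(w)\leq a_1+\theta A'.
\end{equation}
If $\theta\geq5$ and $\varepsilon=\frac{\theta-1}{\ell(\theta-\kappa)}$, then also
\begin{equation}\label{two}
(N+1)\,S_M(w)\leq a_1-a_2+(\theta+\varepsilon)A'.
\end{equation}
\end{theorem}

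\begin{proof}
The enumeration in Proposition \ref{wronsk} begins with a pair $\alpha_1,\alpha_2$ as above.

Take $J=\{\alpha_1\}$, and let $c$ be given by Lemma \ref{moment}. Then $c_{\alpha_1}=1$. We check with Lemma \ref{sums} that every other entry is at most $\theta$.
\begin{itemize}
\item For $\Gr$, every other block meets a column in $p-1$ entries or a row in $q-1$ entries. The remaining entry of that column or row is at least $1$. So the value on the block is at most $\theta$ or $\theta_0$.
\item For $\LG$, the first row gives $c_{1j}=\theta$ for $j\geq2$. The value $c'$ on the last block satisfies $\theta+kc'=\ell\theta+2$, so $c'\leq\theta$.
\item For $\OG$, the first two rows give $c_{1j}=c_{2j}=\theta$ for $j\geq3$. The value $c'$ on the last block satisfies $2\theta+(\ell-1)c'=\ell\theta+1$, so $c'\leq\theta$.
\end{itemize}
Proposition \ref{wronsk} now gives \eqref{one}.

Suppose that $\theta\geq5$, and take the larger set $J$. Then $c_{\alpha_1}=1$ and $c_{\alpha_2}\leq\kappa$. We claim that every other entry is at most
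\[\theta'=\frac{\ell\theta-1}{\ell-1}=\theta+\frac{\theta-1}{\ell-1}.\]
For $\alpha_3$ this follows from Lemma \ref{okounkov}. For the other blocks we again use Lemma \ref{sums}.
\begin{itemize}
\item For $\Gr$, each block outside $J$ fills all but at most two entries of some column or row. A column gives the bound $\theta'$. A row gives the bound $\theta_0+\frac{\theta_0-1}{q-2}\leq\theta'$.
\item For $\LG$, the first two rows give $c_{1j},c_{2j}\leq\theta'$ for $j\geq3$. On the last block, $(k-1)c'\leq\ell\theta$, so $c'\leq\theta$.
\item For $\OG$, the first three rows give $c_{1j},c_{2j},c_{3j}\leq\theta'$ for $j\geq4$. Moreover $c_{1j}=\theta'$, since $c_{12}=c_{13}=1$. On the last block, $(\ell-2)c'\leq\ell\theta-1-\theta'=(\ell-2)\theta'$.
\end{itemize}
We have $\theta'-\kappa\geq\ell(\theta-\kappa)/(\ell-1)$, and hence $(\theta'-\kappa)\varepsilon\geq\theta'-\theta$. Proposition \ref{wronsk} gives
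\[(N+1)S_M(w)\leq a_1+\kappa a_2+\theta'(A'-a_2)\leq a_1+\theta A'-(\theta'-\kappa)(a_2-\varepsilon A').\]
If $a_2\geq\varepsilon A'$, this implies \eqref{two}, because $\theta'-\kappa\geq1$. If $a_2<\varepsilon A'$, then \eqref{two} follows from \eqref{one}.
\end{proof}

\section{K-stability of smooth hypersurfaces}

We keep the notation of Section \ref{sec4}. Combining Theorems \ref{lift} and \ref{discount} gives a numerical criterion, which we then check in each family.

\begin{prop}\label{numerical}
Let $X\subset M$ be a smooth hypersurface of degree $d$ and index $r=\iota-d>0$. Then $X$ is K-stable if one of the following holds.
\begin{itemize}
\item[(A)] $r\theta+(d-1)\max(1,r/d)<N$.
\item[(B)] $\theta\geq5$, $r\geq2d$ and $r(\theta+\varepsilon)+2(d-1)\leq N$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $X$ is not K-stable, and take $v$ as in Theorem \ref{crit}, so that $A\leq rS_X(v)$. Both values of $\mu_0$ in Theorem \ref{lift} are at least $a$. By Lemma \ref{ext}, the valuation $w_{\mu_0}$ therefore has $a_1=\mu_0$, $a_2=a$ and $A'=A$.

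Under (A), take $\mu_0=A\max(1,d/r)$. Theorem \ref{lift} and \eqref{one} give
\[NA\leq rNS_X(v)\leq r\Big(\frac{d-1}{d}\mu_0+\theta A\Big)=\big(r\theta+(d-1)\max(1,r/d)\big)A<NA.\]
Under (B), take $\mu_0=a+2dA/r$. Theorem \ref{lift} and \eqref{two} give
\[NA\leq r\Big(\frac{d-1}{d}\mu_0-a+(\theta+\varepsilon)A\Big)=\big(r(\theta+\varepsilon)+2(d-1)\big)A-\frac{ra}{d}<NA.\]
Both are contradictions.
\end{proof}

\begin{theorem}\label{main}
A smooth Fano hypersurface $X\subset M$ of degree $d$ is K-stable in each of the following cases.
\begin{enumerate}
\item $M=\LG(k,2k)$ and $d\geq 3$.
\item $M=\OG(k,2k)$, and either $d\geq 10$, or $d\geq 3$ and $k\geq 19$.
\item $M=\Gr(p,p+q)$ with $2\leq p\leq q$, and either $d\geq \frac{3(p+q)}{p+3}$, or $p\geq 6$ and $d\geq\frac{p+q}{p-5}$.
\end{enumerate}
In particular, $X$ admits a K\"ahler--Einstein metric.
\end{theorem}

\begin{proof}
The Fano condition forces $k\geq3$ in (1) and $k\geq7$ in (2), so Section \ref{sec4} applies.

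Suppose first that $d\geq r$. Then (A) reads $\iota\theta-N-1<d(\theta-1)$. For $\LG$ and $\OG$ we have $N-1=(\iota-2)\theta$, so this says $d>2$. For $\Gr$ it says $d>\iota/p$. These hold in all the listed cases.

From now on $r>d$. Then (A) holds as soon as $r(\theta+1)\leq N$. We also note that $\varepsilon\leq2/\ell$ when $\theta\geq5$, and that $\varepsilon=1/\ell$ for $\OG$.

(1) If $d\geq4$, then $r(\theta+1)\leq(k-3)(k+4)/2<N$. If $d=3$, then (A) reads
\[(k-2)\Big(\frac{k+2}2+\frac23\Big)<\frac{k(k+1)}2,\]
which holds for $k<20$. If $d=3$ and $k\geq8$, then $\theta\geq5$ and $r\geq6$. Moreover
\[r(\theta+\varepsilon)+4<\frac{k^2-4}{2}+2+4\leq N,\]
so (B) holds.

(2) If $d\geq10$, then $r(\theta+1)\leq(k-6)(k+5)/2<N$. Suppose that $3\leq d\leq9$ and $k\geq19$. Then $\theta\geq5$, $r\geq2d$ and $r\varepsilon<2$. So
\[r(\theta+\varepsilon)+2(d-1)<\frac{k^2-1}{2}-\frac{d(k+1)}4+2d.\]
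The right side is at most $N$ exactly when $(d-2)k\geq7d-2$. This holds for $k\geq19$ and $d\geq3$.

(3) Since $\iota\leq2q$, we have $\theta+1\leq q(p+3)/\iota$. If $d\geq3\iota/(p+3)$, then $r\leq p\iota/(p+3)$, and so $r(\theta+1)\leq pq=N$.

It remains to treat $p\geq6$ and $\iota/(p-5)\leq d<3\iota/(p+3)$. These inequalities force $p\geq10$, and hence $\theta\geq(p+1)/2\geq5$ and $r\geq2d$. We have $r\theta=N+q-d\theta$ and $r\varepsilon\leq2+2q/(p-1)$. Therefore
\[r(\theta+\varepsilon)+2(d-1)\leq N+q\,\frac{p+1}{p-1}-d(\theta-2).\]
Using $\iota\leq2q$ again,
\[d(\theta-2)\geq\frac{dq(p-3)}{\iota}\geq q\,\frac{p-3}{p-5}\geq q\,\frac{p+1}{p-1}.\]
So (B) holds. The last assertion follows from \cite{CDS,Tian}.
\end{proof}

\begin{ex}
A smooth cubic hypersurface in $\LG(k,2k)$, $k\geq 3$, is a K-stable Fano manifold of dimension $k(k+1)/2-1$ and index $k-2$. In $\Gr(k,2k)$, the theorem covers every $d\geq6$ for all $k$, and every $d\geq3$ for $k\geq15$.
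\end{ex}

\begin{rmk}
The constant $\theta$ in \eqref{one} cannot be lowered. On $\LG(k,2k)$, take the monomial valuation with value $2$ on $u_{11}$, value $1$ on the other $u_{1j}$, and value $0$ on the remaining coordinates. It has $S_M=1$, so equality holds. For $d=2$, the inequality \eqref{one} would suffice only if Theorem \ref{lift} held with $\mu_0<2A/r$. Quadric and hyperplane sections therefore require a further argument.
\end{rmk}

\end{document}
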